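# Full exceptional collections on stacks of rational stable maps to Grassmannians and flag manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the stack $\overline M_{0,n}(X,d)$ of genus-zero stable maps has a full exceptional collection for every degree $d$ and every $n\ge 1$ when $X$ is a Grassmannian, a complete flag manifold of type A, or any flag manifold of type A with monotone block sizes. The collection comes from a semiorthogonal decomposition indexed by explicit labelled rooted trees. The same holds for stacks of stable quotients, and modulo permutations of $n-1$ of the marked points. The proof joins the stack to the empty set by a chain of walls, at which rational tails are traded for base points one splitting type at a time. A sum of $\mathbb C^\times$-weights on a Quot-scheme shows that the derived category never grows along the chain. Two examples are checked against torus localization.

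MSC 2020: 14F08, 14D23, 14N35, 14M15.

## 0. Introduction and outline.

**Introduction.**

For a flag manifold $X$, the stack $\overline M_{0,n}(X,d)$ is smooth and proper, and its cohomology is of Tate type; see [Man], [Op] and [Ba] for Betti numbers and torus decompositions. One therefore expects its derived category to have a full exceptional collection. When $X$ is a point this is known, and such collections have been studied by Manin–Smirnov [M-S], Ballard–Favero–Katzarkov [B-F-K] and Castravet–Tevelev [C-T]. In positive degree the question has, to our knowledge, remained open, apart from small cases in which the stack is a familiar blow-up of a flag bundle.

The arguments for $\overline M_{0,n}$ rest on blow-downs. For projective space there is a similar tower of weighted blow-downs [M-M], and a decomposition theorem for weighted blow-ups is now available [Li]. For other Grassmannians this route is closed, since stable maps have in general no morphism to Quot-schemes or to stable quotients ([P-R], [Mano]).

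Our main result (Theorem 3.3.2 and Corollary 3.3.3) is the following.

> *Let $X$ be a flag manifold of type A whose block sizes form a monotone sequence, for instance any Grassmannian or any complete flag manifold. For every $d$, every $n\ge1$ and every subgroup $\Gamma\subset \mathrm{Sym}_{n-1}$, the stack $[\overline M_{0,n}(X,d)/\Gamma]$ has a full exceptional collection.*

More precisely, the derived category decomposes into the categories of the stacks $X\times B\mathrm{Aut}(\mathfrak t)$, where $\mathfrak t$ runs through an explicit set of labelled trees. We also show that the derived category of stable quotients [M-O-P] is a semiorthogonal component of that of stable maps, when the subsheaf has at most half the ambient rank. We do not settle the case $n=0$, nor the case of non-monotone blocks (Remark 4.3).

The proof refines the $\epsilon$-wall-crossing of [To] and [CF-K-M] so that each wall involves one $\mathbb C^\times$-fixed component of a hyper-Quot scheme. The closest earlier work on these walls is that of Stephens [St]. For projective space she constructs a stack at each $\epsilon$-wall with two $\Theta$-stratifications, with a view to numerical wall-crossing formulas; compare also [Zh]. On the categorical side we use the windows of Segal [Se], Halpern-Leistner [HL1] and [B-F-K]. Our strata intersect themselves, because a curve can have several tails of the same type, so we prove the required window theorem directly.

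**Outline.**

1. Background and notation.
2. Fixed leaves and walls.
   - 2.1 Types and stability conditions.
   - 2.2 The weights at a fixed leaf.
   - 2.3 The two families of strata of a wall.
3. Semiorthogonal decompositions.
   - 3.1 Windows.
   - 3.2 Crossing one wall.
   - 3.3 Labelled trees and the exceptional collection.
4. Two examples and some questions.

## 1. Background and notation.

• **Derived categories.** We work over $\mathbb C$. A *quotient stack* is a stack $[U/H]$, with $U$ smooth and quasi-projective and $H$ reductive and acting linearly. We write $D(\cdot)$ for the bounded derived category of coherent sheaves. Its objects are perfect, and all functors are derived. We say that a category *decomposes into* certain categories if it has a semiorthogonal decomposition whose components are equivalent to them, in some order.

• **The target.** Fix $0=r_0<r_1<\dots<r_l<r_{l+1}=N$. Let $X$ be the manifold of flags $V_1\subset\dots\subset V_l\subset\mathbb C^N$ with $\dim V_i=r_i$. Its *block sizes* are $b_i=r_i-r_{i-1}$. We assume throughout that
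$$b_1\le b_2\le\dots\le b_{l+1}.\tag{1}$$
Duality reverses the blocks, so (1) covers every $X$ with monotone block sizes.

• **Grassmann bundles.**

**Fact 1.1 [Kapranov's collection].** ([Ka], [Or].) *Let $\rho:F\to B$ be a tower of Grassmann bundles whose fibre has Euler characteristic $\chi$. There are vector bundles $K_1,\dots,K_\chi$ on $F$ such that the functors $K_\nu\otimes\rho^*(\cdot)$ are fully faithful and*
$$D(F)=\langle K_1\otimes\rho^*D(B),\dots,K_\chi\otimes\rho^*D(B)\rangle .$$
*This is compatible with base change.*

In particular $X\times B\Gamma$ has a full exceptional collection for every finite group $\Gamma$.

• **Graded and filtered points.** Let $\mathfrak X=[U/H]$ be a quotient stack. The stack $\mathrm{Grad}(\mathfrak X)$ parametrizes points $x$ with a cocharacter $\lambda$ of $\mathrm{Aut}(x)$. The stack $\mathrm{Filt}(\mathfrak X)$ parametrizes $\mathbb C^\times$-equivariant families over $\mathbb A^1$.

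**Fact 1.2 [Grad and Filt].** ([HL2: Theorem 1.4.8], [BB].) *One has*
$$\mathrm{Grad}(\mathfrak X)=\coprod_\lambda[U^\lambda/L_\lambda],\qquad \mathrm{Filt}(\mathfrak X)=\coprod_\lambda[U^{\lambda,+}/P_\lambda].$$
*Here $\lambda$ runs over conjugacy classes of cocharacters of $H$, with Levi and parabolic subgroups $L_\lambda\subset P_\lambda$. The fixed locus $U^\lambda$ is smooth, and the attractor $U^{\lambda,+}\to U^\lambda$ is a bundle of affine spaces with positive weights.*

Let $\mathfrak Z\subset\mathrm{Grad}(\mathfrak X)$ be open and of finite type, and let $\mathfrak S$ be its preimage in $\mathrm{Filt}(\mathfrak X)$. The fibre over $0$ gives $\pi:\mathfrak S\to\mathfrak Z$, which has a natural section $\sigma$. The fibre over $1$ gives $\iota:\mathfrak S\to\mathfrak X$, which is representable, separated and of finite type.

**Lemma 1.3 [attractors].** (Cf. [Te], [HL1].)

1. *If $E\in D(\mathfrak S)$ and $\sigma^*E$ has $\lambda$-weights $\le0$, then $R\Gamma(\mathfrak S,E)=R\Gamma(\mathfrak Z,\sigma^*E)$. This vanishes if the weights are negative.*
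2. *Suppose that $\lambda$ acts trivially on $\mathrm{Lie\,Aut}(x)$ for all $(x,\lambda)\in\mathfrak Z$. Then $\iota$ is unramified, and its normal space at $\sigma(x,\lambda)$ is the negative-weight part of the deformation space $T_x\mathfrak X$.*

*Proof.* (1) Let $\mathfrak u$ be the nilradical of $\mathrm{Lie}\,P_\lambda$. Then $R\Gamma(\mathfrak S,E)$ is the $L_\lambda$-invariant part of the $\mathfrak u$-cohomology of the sections of $E$ over the attractor. Both $\mathfrak u^\vee$ and the ideal of the fixed locus in the attractor have negative weights. By the graded Nakayama lemma, $E$ is, locally over the fixed locus, a free complex generated in weights $\le0$. So only the weight-zero part of $\sigma^*E$ contributes.

(2) The map $\iota$ is the quotient by $H$ of $H\times^{P_\lambda}U^{\lambda,+}\to U$. At a fixed point $x$, its differential has the same kernel and cokernel as $(\mathrm{Lie}\,H)^{<0}\to(T_xU)^{<0}$. The unramified locus is open and invariant and contains the fixed points, so it is everything. $\Box$

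• **Quasimaps.** Fix $d\in\mathbb N^l$ and a finite set $M$. A *quasimap* consists of the following data, subject to condition (iii) below.

(i) A connected nodal curve $C$ of arithmetic genus $0$, a smooth point $x_0$ called the *root*, and smooth points $x_a\ne x_0$ for $a\in M$, called *markings*. Markings may coincide. The root and the nodes are the *special points*.

(ii) A chain of vector bundles $\mathcal V_1\to\dots\to\mathcal V_l\to\mathcal V_{l+1}=\mathcal O_C^N$, with $\mathcal V_i$ of rank $r_i$ and degree $-d_i$, whose maps are injective on the fibres at all special points.

Thus the $\mathcal V_i$ are subsheaves of $\mathcal O_C^N$. They define a map to $X$ away from finitely many base points.

A *class* is a pair $(e,A)$ with $e\in\mathbb N^l$ and $A\subset M$. Classes are ordered componentwise. A component $T$ of $C$ has the class $e_i=-\deg\mathcal V_i|_T$, with $A$ the set of markings on $T$. A smooth point $p$ has the class $e_i=$ the vanishing order of $\Lambda^{r_i}\mathcal V_i\to\Lambda^{r_i}\mathcal O^N$ at $p$, with $A$ the set of markings at $p$. We require:

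(iii) Every component with at most two special points has nonzero class.

A *leaf* is a component with exactly one special point, denoted $\infty$. An irreducible $C$ is itself a leaf.

**Lemma 1.4 [the stack of quasimaps].** *Quasimaps form a quotient stack. So does its quotient by any finite group acting through permutations of $M$.*

*Proof.* Condition (iii) says that
$$\omega_C\Big(x_0+3\sum_a x_a\Big)\otimes\bigotimes_i(\det\mathcal V_i)^{-3}\tag{2}$$
is ample. This polarization has fixed degree and is invariant under permutations of $M$. Framing the sections of a high power of it gives, by the usual construction with Hilbert and Quot-schemes, a presentation $[U/GL_m]$ with $U$ quasi-projective.

It remains to prove smoothness. The stack of data (i) is smooth. Relative to it, deformations and obstructions lie in $H^0$ and $H^1$ of the sheaf $\mathcal T$ defined by
$$0\to\bigoplus_{i=1}^l\mathcal End(\mathcal V_i)\to\bigoplus_{i=1}^l\mathcal Hom(\mathcal V_i,\mathcal V_{i+1})\to\mathcal T\to0.\tag{3}$$
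Away from base points, $\mathcal T$ is the pull-back of $T_X$. Hence $\mathfrak{gl}_N\otimes\mathcal O_C\to\mathcal T$ has a cokernel of finite length, and $H^1(\mathcal T)=0$. $\Box$

## 2. Fixed leaves and walls.

### 2.1 Types and stability conditions.

A *shape* $\alpha=(\alpha^1,\dots,\alpha^l)$ consists of integer sequences $0\le\alpha^i_1\le\dots\le\alpha^i_{r_i}$ with $\alpha^{i+1}_g\le\alpha^i_g$ for $g\le r_i$. Put
$$e_i(\alpha)=\sum_g\alpha^i_g,\qquad q_i(\alpha)=\sum_g(\alpha^i_g)^2,\qquad v_i^j=\#\{g:\alpha^i_g\le j\},\qquad v_0^j=0 .$$
Let $F_\alpha$ be the variety of *arrays* of subspaces $V_i^j\subset\mathbb C^N$, for $1\le i\le l$ and $j\ge0$, with
$$\dim V_i^j=v_i^j,\qquad V_i^j\subset V_{i+1}^j,\qquad V_i^j\subset V_i^{j+1}.$$
The flag $V_\bullet^j$ for $j\gg0$ defines a map $F_\alpha\to X$. Choose the subspaces in order of decreasing $j$, and for fixed $j$ in order of increasing $i$. Each choice is that of a subspace between $V_{i-1}^j$ and $V_i^{j+1}$. So $F_\alpha\to X$ is a tower of Grassmann bundles, and its fibre has Euler characteristic
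$$\chi(\alpha)=\prod_{i,j}\binom{v_i^{j+1}-v_{i-1}^j}{v_i^j-v_{i-1}^j}.$$

A *type* is a pair $\tau=(\alpha,A)$ with $A\subset M$. Its class is $(e(\alpha),A)$. Points and leaves of a quasimap have types as follows, with $A$ the set of markings as before.

- Let $p$ be a smooth point with local coordinate $z$. Let $V_i^j$ consist of the vectors $f(0)$ for which $z^jf$ is a local section of $\mathcal V_i$. This is the *initial array*. Its shape records the elementary divisors $z^{\alpha^i_g}$ of $\mathcal V_i\subset\mathcal O^N$.
- Let $T$ be a leaf with coordinate $z$ on $T\setminus\infty$. Let $V_i^j$ consist of the $z^j$-coefficients of the sections of $\mathcal V_i$ over $T\setminus\infty$ of degree $\le j$. This is the *leading array*. Its shape records the splitting $\mathcal V_i|_T\cong\bigoplus_g\mathcal O(-\alpha^i_g)$.

A leaf $T$ is *fixed* if, in some coordinate $z$, its markings lie at $0$ and its chain is graded, that is, $\mathcal V_i=\bigoplus_jz^jV_i^j$ on $T\setminus\infty$. The leaf and its origin then have the same type. The scaling $z\mapsto sz$, extended by the identity on the other components, is a cocharacter $\lambda_T$ of the automorphism group of the quasimap.

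The $F_\alpha$ are thus components of the $\mathbb C^\times$-fixed locus of a hyper-Quot scheme. For Grassmannians, this description by flags and the weights of the tangent space are in [L-L-L-Y: Theorems 2.1.9 and 2.2.1]. See [L-L-Y] for flag manifolds.

**Definition 2.1.1 [ideals].** Write $\tau\prec\tau'$ if the class of $\tau$ is strictly smaller than that of $\tau'$, or if the classes are equal and $\sum_iq_i(\alpha)>\sum_iq_i(\alpha')$. The types $(0,\emptyset)$ and $(0,\{a\})$ are called *trivial*. An *ideal* is a downward closed set of types that contains all trivial types.

**Lemma 2.1.2 [specialization].** *Consider a family of quasimaps over a discrete valuation ring.*

1. *A point of nonzero type $\tau$ on the generic fibre specializes to a smooth point of type $\succeq\tau$. If two such points collide, the class increases strictly.*
2. *The limit of a leaf of type $\tau$ contains a leaf of type $\preceq\tau$. If the limit is reducible, it contains a leaf of type $\prec\tau$.*

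*Proof.* (1) Base points and markings stay away from nodes. The class of the limit point is at least the sum of the classes of the points tending to it. The partial sum $\alpha^i_1+\dots+\alpha^i_g$ is the least vanishing order of a $g\times g$ minor, so it can only increase. If the class is unchanged, convexity shows that $\sum q_i$ drops unless the shape is unchanged.

(2) Suppose that the limit is irreducible. The numbers $h^0(\mathcal V_i(j))$ can only increase, so $\sum q_i$ increases unless the shape is unchanged. Suppose that it is reducible. Then it either has two leaves or is a chain. In both cases (iii) shows that its leaves have strictly smaller class. $\Box$

For ideals $\mathcal I\subset\mathcal J$, let $\mathcal M(d,M;\mathcal I,\mathcal J)$ be the stack of quasimaps such that

- no leaf has type in $\mathcal I$, and
- every smooth point has type in $\mathcal J$.

These conditions are constructible, and Lemma 2.1.2 shows that they are open. We put $\mathcal M_{\mathcal I}=\mathcal M_{\mathcal I}(d,M)=\mathcal M(d,M;\mathcal I,\mathcal I)$.

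*Remark 2.1.3.* Let $n=|M|+1$. The following are immediate from the definitions.

1. If $\mathcal I$ consists of the trivial types, then $\mathcal M_{\mathcal I}=\overline M_{0,n}(X,d)$.
2. If $\mathcal I$ consists of the trivial types and the $(\alpha,\emptyset)$ with $\epsilon\sum e_i(\alpha)\le1$, then $\mathcal M_{\mathcal I}$ is the stack $Q^\epsilon_{0,n}(X,d)$ of $\epsilon$-stable quasimaps of [To] and [CF-K-M]. For a Grassmannian and small $\epsilon$, these are the stable quotients of [M-O-P].
3. If $\mathcal I$ contains all types of class $\le(d,M)$, then $\mathcal M_{\mathcal I}$ is empty, because every curve has a leaf.

### 2.2 The weights at a fixed leaf.

Let $x$ be a quasimap with a fixed leaf $T$ of type $(\alpha,A)$. The cocharacter $\lambda_T$ acts trivially on the other components and on the fibre of $\mathcal T$ at $\infty$. By the normalization sequence, its nonzero weights on the tangent complex at $x$ come from four sources:

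1. $H^0(T,\mathcal T|_T)$;
2. the positions of the markings in $A$, each of weight $1$;
3. the smoothing of the node at $\infty$, of weight $-1$, which is absent if $C=T$;
4. the vector field $\partial_z$, of weight $1$, which is subtracted.

The field $\partial_z$ moves the origin, which has nonzero class. It is therefore not an infinitesimal automorphism of $x$, and $\lambda_T$ acts trivially on $\mathrm{Lie\,Aut}(x)$. The list also shows that if $x$ has several fixed leaves, then each weight vector of the deformation space is moved by at most one of their cocharacters.

Equivariantly, $\mathcal V_i|_T=\bigoplus_g\mathcal O(-\alpha^i_g[0])$. For every $m\in\mathbb Z$, the weights of the virtual representation $H^0-H^1$ of $\mathcal O(m[0])$ add up to $m(m+1)/2$. Put $\alpha^{l+1}=(0,\dots,0)$, of length $N$. By (3), the weights in item 1 add up to
$$w(\alpha)=\sum_{i=1}^l\Bigg[\sum_{g,h}\binom{\alpha^i_g-\alpha^{i+1}_h+1}{2}-\sum_{g,h}\binom{\alpha^i_g-\alpha^i_h+1}{2}\Bigg].$$
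The $i$-th bracket equals
$$\tfrac12\big(r_{i+1}q_i+r_iq_{i+1}-2e_ie_{i+1}+r_{i+1}e_i-r_ie_{i+1}\big)-\big(r_iq_i-e_i^2\big).$$
Summing over $i$ gives
$$w(\alpha)=\frac12\sum_{i=1}^l(b_{i+1}-b_i)\,q_i+\frac12\sum_{i=1}^l(b_i+b_{i+1})\,e_i+\Big(\sum_{i=1}^le_i^2-\sum_{i=1}^{l-1}e_ie_{i+1}\Big).\tag{4}$$
The first term is non-negative by (1). If $\alpha\ne0$, the second term is at least $1$. So is the third, which is a positive definite integral form. Thus $w(\alpha)\ge2$ for $\alpha\ne0$, while $w(0)=0$. This is the only use of (1).

Let $-\eta^+$ be the sum of the negative weights of $\lambda_T$ on the deformation space of $x$, and let $\eta^-$ be the sum of the positive ones. We have proved the following.

**Proposition 2.2.1 [sum of weights].** *The numbers $\eta^\pm\ge0$ depend only on $\alpha$, on $|A|$, and on whether $C=T$. Their difference is*
$$\delta:=\eta^--\eta^+=\begin{cases}w(\alpha)+|A|-2&\text{if }C\ne T,\\ w(\alpha)+|A|-1&\text{if }C=T.\end{cases}$$
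*If the type of $T$ is not trivial, then $\delta\ge0$.*

### 2.3 The two families of strata of a wall.

Let a finite group $\Gamma$ act on $M$, not necessarily faithfully, and let $\mathcal I$ be a $\Gamma$-stable ideal. A *wall* is a $\Gamma$-stable set $O$ of minimal elements of the complement of $\mathcal I$, all having a given shape $\alpha$ and a given number of markings. Then $\mathcal I\cup O$ is an ideal, and
$$\tau\in O,\ \tau'\prec\tau\ \Rightarrow\ \tau'\in\mathcal I;\qquad\qquad \tau\in O,\ \tau'\succ\tau\ \Rightarrow\ \tau'\notin\mathcal I\cup O.\tag{5}$$
The wall is *terminal* if it contains a type of class $(d,M)$, which is then its only element. By (iii), a leaf with type in $O$ is the whole curve exactly when $O$ is terminal. The *wall stack* is
$$\mathfrak X=[\mathcal M(d,M;\mathcal I,\mathcal I\cup O)/\Gamma].$$

A *$(+)$-spot* of $x\in\mathfrak X$ is a leaf with type in $O$. A *$(-)$-spot* is a point with type in $O$. For a sign $\kappa$, let $\mathfrak X^\kappa$ be the open substack with no $\kappa$-spots. Thus
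$$\mathfrak X^-=[\mathcal M_{\mathcal I}/\Gamma],\qquad\mathfrak X^+=[\mathcal M_{\mathcal I\cup O}/\Gamma].$$
Every fixed leaf $T$ of a point of $\mathfrak X$ has type in $O$. It gives one spot of each sign, namely $T$ itself and its origin, and we call either one *the spot of $T$*. The numbers $\eta^\pm$ and $\delta$ are the same for all these leaves. We write $\lambda_T^\pm=\lambda_T^{\pm1}$.

**Pruning.** Suppose that $O$ is not terminal. Take $\tau_1,\dots,\tau_k\in O$, with $\tau_i=(\alpha,A_i)$, such that the $A_i$ are pairwise disjoint and $d'=d-k\,e(\alpha)\ge0$. Let $M'$ consist of $M\setminus\bigcup A_i$ and $k$ new elements $1,\dots,k$. Let $\mathcal I'$ consist of the trivial types for $M'$ and the types of $\mathcal I$ that avoid $\bigcup A_i$. Let $O'$ consist of the types of $O$ that avoid $\bigcup A_i$. Then $O'$ is a non-terminal wall for $\mathcal I'$, possibly empty, with the same numbers $\eta^\pm$.

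A new marking is never a base point, so it has an evaluation map to $X$. Put
$$\mathfrak Y_k=\Big[\coprod_{(\tau_1,\dots,\tau_k)}\mathcal M(d',M';\mathcal I',\mathcal I'\cup O')\times_{X^k}F_\alpha^{\,k}\ \Big/\ \Gamma\times\mathrm{Sym}_k\Big].$$
If $O$ is terminal, put $\mathfrak Y_1=F_\alpha\times B\Gamma$ and $\mathfrak Y_k=\emptyset$ for $k>1$. In both cases $\mathfrak Y_0=\mathfrak X$, and $\mathfrak Y_k$ is empty for large $k$.

Fix a sign $\kappa$. Let $\mathfrak Z_k\subset\mathrm{Grad}(\mathfrak X)$ be the locus of pairs $(x,\lambda_{T_1}^\kappa\cdots\lambda_{T_k}^\kappa)$, where $T_1,\dots,T_k$ are distinct fixed leaves of $x$.

**Lemma 2.3.1 [centres].** *The locus $\mathfrak Z_k$ is open. Removing the $k$ leaves, and recording their nodes and arrays, defines a gerbe $q:\mathfrak Z_k\to\mathfrak Y_k$. Its relative automorphism group is the torus generated by the $\lambda_{T_i}$.*

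*Proof.* Consider a family with a fibrewise $\mathbb C^\times$-action and one fibre of the given form. The smoothing parameters of the $k$ nodes have nonzero weight, so these nodes persist near that fibre. By rigidity of torus actions, the action stays trivial on the remaining curve $C'$, and each leaf has the form $\mathbb P(\mathcal O\oplus L_i)$ with the scaling action. Its markings lie on the zero section. Its chain is graded with flat quotients, so it is a family of arrays. The data are therefore a chain on $C'$, $k$ arrays that match it at the nodes, and $k$ line bundles $L_i$, up to ordering.

It remains to compare the stability conditions. At points and components of $C'$ without a new marking, they are the same on both sides. A new marking is a node of $C$, so it has trivial type. A leaf of $C'$ carrying a new marking has type in $\mathcal I'$ exactly when it carries nothing else. This happens exactly when it violates (iii) as a component of $C$. Any other component of $C'$ with a new marking satisfies (iii) on both sides. In the terminal case $C'$ is empty, and the data are an array and a line bundle. $\Box$

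Let $\mathfrak S_k\subset\mathrm{Filt}(\mathfrak X)$ be the preimage of $\mathfrak Z_k$, with the maps $\pi$, $\sigma$ and $\iota$ of Section 1.

**Proposition 2.3.2 [strata].**

1. *The points of $\mathfrak S_k$ over a geometric point $x$ are the $k$-element sets $\Sigma$ of $\kappa$-spots of $x$. The quasimap $\pi(x,\Sigma)$ is obtained by turning each spot in $\Sigma$ into a fixed leaf of the same type. It has as many $\kappa$-spots as $x$.*
2. *The morphism $\iota:\mathfrak S_k\to\mathfrak X$ is finite and unramified.*
3. *Let $T$ be a fixed leaf of $x$, and let $\mathcal N$ be the normal bundle of $\iota$. If the spot of $T$ is not in $\Sigma$, then $\lambda_T^\kappa$ acts trivially on $\mathcal N^\vee_{(x,\Sigma)}$. Otherwise it acts with non-negative weights of sum $\eta^\kappa$. Along $\mathfrak Z_k$, the weights of $\prod\lambda^\kappa_{T_i}$ on $\mathcal N^\vee$ are positive, with sum $k\eta^\kappa$.*

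*Proof.* We may ignore $\Gamma$.

*Step 1: construction of degenerations.* Let $R$ be a field or a discrete valuation ring. Take an $R$-point of $\mathfrak X$ and $k$ spots of sign $\kappa$ on its generic fibre. By Lemma 2.1.2 and (5), they extend to $k$ disjoint families of spots of constant type. We construct an equivariant family over $\mathbb A^1_R$, with coordinate $t$, by modifying the constant family at each spot.

Let $\kappa=+$, so that the spot is a leaf $\mathbb P^1_R$. The splitting types are constant, so $\mathcal V_i\cong\bigoplus_g\mathcal O(-\alpha^i_g)$ over $R$. The summands are generated by polynomial vectors $f_g(z)$ of degree $\alpha^i_g$, with independent leading coefficients. Replace $f_g(z)$ by $t^{\alpha^i_g}f_g(z/t)$, and replace the coordinate $z_a$ of each marking by $tz_a$. The flag at $\infty$ does not change, so this glues to the rest of the curve. At $t=0$ we get the fixed leaf of the leading array.

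Let $\kappa=-$, so that the spot is a section $p=\{z=0\}$. Near $p$, the sheaf $\mathcal V_i$ has a basis $z^{\alpha^i_g}f_g$, where the $f_g$ are independent at every point. Indeed, the matrix of $\mathcal V_i\to\mathcal O^N$ is divisible by $z^{\alpha^i_1}$, as one sees on the generic fibre. After division, some entry is a unit, as one sees on the special fibre. Clear its row and column, and repeat.

Now blow up $p\times\{0\}$ in the constant family of curves. Put $\zeta=z/t$, and extend $\mathcal V_i$ by the basis $\zeta^{\alpha^i_g}f_g$ on the chart with coordinate $\zeta$, and by the $f_g$ near the new node. At $t=0$ the exceptional curve is the fixed leaf of the initial array. If $p$ was on a leaf whose whole class was at $p$, that component now violates (iii). We contract such components by the semiample line bundle (2). They carry a constant chain and no markings, so the data descend.

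In both cases we obtain an $R$-point of $\mathfrak S_k$.

*Step 2: there are no others.* Take a geometric point of $\mathfrak S_k$. It is an equivariant family $\mathcal C\to\mathbb A^1$ with fibre $x$ over $1$ and central fibre $C'\cup T_1\cup\dots\cup T_k$, where the action on $C'$ is trivial. Let $p_i=C'\cap T_i$.

By linear reductivity, there is an equivariant section through every smooth fixed point of the central fibre. Choose such sections through the origins of the $T_i$ and through enough points of $C'$, and stabilize. The classifying map from $\mathbb A^1$ to the moduli space of stable pointed curves is invariant, hence constant. So the stabilization is $C'\times\mathbb A^1$.

The smoothing parameter of the node $p_i$ is an equivariant map from $\mathbb A^1$ to a line, whose weight is $-1$ for $\kappa=+$ and $+1$ for $\kappa=-$. It is therefore zero if $\kappa=+$, and a multiple of $t$ if $\kappa=-$. This leaves two cases.

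(a) The node persists. Then $T_i$ deforms to $T_i\times\mathbb A^1$ with the diagonal action. This is also what happens when $C'$ is empty.

(b) We have $\kappa=-$ and the parameter is a nonzero multiple of $t$. Then $T_i$ is a $(-1)$-curve on a smooth surface, so it is the exceptional curve of the blow-up of $(p_i,0)$.

The chain and the markings are determined by $x$, through equivariance and flatness.

If $\kappa=+$, the formulas of Step 1 show that $T_i$ is the limit of a leaf of $x$ of the same type. If $\kappa=-$ and we are in case (a), every point of the leaf other than its origin tends to $\infty$. Hence the whole class of the leaf is at the origin. In both (a) and (b), the formulas of Step 1 then show that $T_i$ carries the initial array of a point of $x$.

So the family determines a set $\Sigma$ of $k$ spots. Conversely $\Sigma$ determines the family. For $\kappa=+$, two coordinates $z$ and $az+b$ on a leaf give families that are identified by $z\mapsto az+tb$. For $\kappa=-$, condition (iii) on the central fibre shows that case (a) occurs exactly when the spot lies on a leaf whose whole class is at the spot. The other spots are not affected by the degeneration. This proves (1).

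*Step 3.* Steps 1 and 2 verify the valuative criterion of properness for $\iota$. By Section 2.2 and Lemma 1.3(2), $\iota$ is unramified. This proves (2).

For (3), the cocharacter $\lambda_T$ acts on the whole degeneration attached to $(x,\Sigma)$. Hence its weights on $\mathcal N$ are the same at $(x,\Sigma)$ and at $\sigma\pi(x,\Sigma)$. At the latter point, Lemma 1.3(2) and Section 2.2 show that $\mathcal N$ is the direct sum, over $i=1,\dots,k$, of the negative-weight parts for the $\lambda^\kappa_{T_i}$. The $i$-th summand is fixed by the cocharacters of all other fixed leaves. This proves (3). $\Box$

## 3. Semiorthogonal decompositions.

### 3.1 Windows.

Keep the wall stack $\mathfrak X$ and the sign $\kappa$, and write $\eta=\eta^\kappa$. For an interval $J\subset\mathbb Z$, let $W^\kappa_J(\mathfrak X)\subset D(\mathfrak X)$ be the full subcategory of objects $E$ with the following property: for every point $x$ and every fixed leaf $T$ of $x$, the weights of $\lambda_T^\kappa$ on the cohomology of the fibre $E|_x$ lie in $J$.

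Every object lies in some $W^\kappa_J$ with $J$ finite, since $\mathfrak Z_1$ is of finite type. Clearly $W_J^-=W^+_{-J}$. Define $W^\kappa_J(\mathfrak Y_k)$ in the same way, using the fixed leaves of the pruned curve. We omit $\kappa$ in this subsection.

Fix integers $u,v$ with $v-u\ge\eta$. The tangent lines at the origins of the $k$ leaves give a line bundle $L$ on $\mathfrak Z_k$ of weight $1$ under each $\lambda_{T_i}^\kappa$. Define
$$\Phi_k(G)=\iota_*\pi^*(q^*G\otimes L^u),\qquad\Psi_k(E)=q_*(\sigma^*\iota^*E\otimes L^{-u}),$$
for $G\in D(\mathfrak Y_k)$ and $E\in D(\mathfrak X)$. Thus $\Psi_kE$ is the part of $E|_{\mathfrak Z_k}$ of weight $(u,\dots,u)$. The functors $\Phi_0$ and $\Psi_0$ are the identity. Removing an extreme weight by such functors is a standard device; cf. [HL1], [S-VdB].

**Lemma 3.1.1 [the functors $\Phi_k$ and $\Psi_k$].** *Let $E\in W_{[u,v]}(\mathfrak X)$ and $G\in W_{[u+1,v]}(\mathfrak Y_k)$.*

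1. *There is a natural isomorphism $R\mathrm{Hom}(E,\Phi_kG)=R\mathrm{Hom}(\Psi_kE,G)$.*
2. *The object $\Phi_kG$ lies in $W_{[u,v]}(\mathfrak X)$. The counit $\Psi_k\Phi_kG\to G$ is an isomorphism, and $\Psi_{k'}\Phi_kG=0$ for $k'>k$.*

*Proof.* (1) The left side is the cohomology on $\mathfrak S_k$ of $\iota^*E^\vee\otimes\pi^*(q^*G\otimes L^u)$. Along $\mathfrak Z_k$, this complex has weights $\le0$ for each $\lambda_{T_i}^\kappa$. By Lemma 1.3(1) we may restrict to $\mathfrak Z_k$, and taking invariants gives the right side.

(2) All assertions can be checked on fibres. Let $x$ be a point of $\mathfrak X$ and put $G'=\pi^*(q^*G\otimes L^u)$. The map $\iota$ is finite and unramified between smooth stacks, so its derived fibre over $x$ is a disjoint union of Koszul complexes. Hence $(\Phi_kG)|_x$ has a filtration with graded pieces
$$G'|_{(x,\Sigma)}\otimes\Lambda^m\mathcal N^\vee_{(x,\Sigma)}[m],\qquad|\Sigma|=k,\quad m\ge0 .\tag{6}$$
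This filtration is equivariant for the torus generated by the cocharacters of the fixed leaves of $x$.

Let $T$ be such a leaf, and apply Proposition 2.3.2(3).

- If the spot of $T$ is in $\Sigma$, the two factors in (6) have $\lambda_T^\kappa$-weights $u$ and within $[0,\eta]$, respectively. So (6) has weights in $[u,u+\eta]\subset[u,v]$.
- Otherwise $T$ survives as a fixed leaf of the pruned curve. The two factors have weights within $[u+1,v]$ and $0$, respectively.

Thus $\Phi_kG\in W_{[u,v]}$. Moreover, (6) can have weight $(u,\dots,u)$ for $k'$ fixed leaves only if all their spots are in $\Sigma$. This is impossible for $k'>k$. For $k'=k$ it determines $\Sigma$, and it forces $m=0$ because the conormal weights are positive. The counit is the projection onto this piece. $\Box$

**Proposition 3.1.2 [shrinking a window].** *If $v-u\ge\eta$, the functors $\Phi_k$ are fully faithful on $W_{[u+1,v]}(\mathfrak Y_k)$, and*
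$$W_{[u,v]}(\mathfrak X)=\big\langle\dots,\ \Phi_2W_{[u+1,v]}(\mathfrak Y_2),\ \Phi_1W_{[u+1,v]}(\mathfrak Y_1),\ W_{[u+1,v]}(\mathfrak X)\big\rangle .$$

*Proof.* Full faithfulness and semiorthogonality follow from Lemma 3.1.1.

For generation, let $E\in W_{[u,v]}$ be nonzero, and let $k$ be maximal with $\Psi_kE\ne0$. Since $\Psi_{k+1}E=0$, the object $\Psi_kE$ does not have the weight $u$ at any fixed leaf of the pruned curve. So it lies in $W_{[u+1,v]}(\mathfrak Y_k)$. By Lemma 3.1.1(2), the unit $E\to\Phi_k\Psi_kE$ becomes an isomorphism after applying $\Psi_{k'}$, for every $k'\ge k$. Its cone lies in $W_{[u,v]}$ and is killed by all these $\Psi_{k'}$. We conclude by descending induction on $k$. $\Box$

**Proposition 3.1.3 [windows of width $\eta$].** *If $J$ has exactly $\eta$ elements, then restriction is an equivalence $W_J(\mathfrak X)\to D(\mathfrak X^\kappa)$.*

*Proof.* For full faithfulness we use the local cohomology argument of [Te]. Let $\mathfrak X_{\le k}$ be the substack of quasimaps with at most $k$ spots of sign $\kappa$. It is open by Proposition 2.3.2.

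Let $k\ge1$. Over $\mathfrak X_{\le k}$ the map $\iota$ is finite, unramified and injective on geometric points. So it is a closed immersion $\mathfrak S_k^\circ\to\mathfrak X_{\le k}$, with complement $\mathfrak X_{\le k-1}$. By Proposition 2.3.2(1), $\mathfrak S_k^\circ$ is the preimage of an open substack of $\mathfrak Z_k$.

Let $E,E'\in W_J$. The local cohomology of $E^\vee\otimes E'$ along $\mathfrak S_k^\circ$ has an exhaustive filtration whose graded pieces are, up to shift,
$$R\Gamma\big(\mathfrak S_k^\circ,\ E^\vee\otimes E'\otimes\det\mathcal N\otimes\mathrm{Sym}^m\mathcal N\big),\qquad m\ge0 .$$
The weights of $\prod\lambda_{T_i}^\kappa$ here are at most $k(\eta-1)-k\eta<0$. These groups vanish by Lemma 1.3(1). Hence $R\mathrm{Hom}(E,E')$ is unchanged by restriction from $\mathfrak X_{\le k}$ to $\mathfrak X_{\le k-1}$, and so by restriction to $\mathfrak X_{\le0}=\mathfrak X^\kappa$.

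For essential surjectivity write $J=[u_0,v_0]$. Extend a given object of $D(\mathfrak X^\kappa)$ to an object $E\in W_{[u,v]}(\mathfrak X)$, with $u\le u_0$ and $v\ge v_0$. If $u<u_0$, then $v-u\ge\eta$. By Proposition 3.1.2 we may replace $E$ by its component in $W_{[u+1,v]}$. This does not change its restriction, because the other components are supported outside $\mathfrak X^\kappa$. So we may assume $u=u_0$. The same procedure, applied to $E^\vee\in W_{[-v,-u_0]}$, brings it into $W_{[-v_0,-u_0]}$. Dualizing again gives an extension in $W_J$. $\Box$

### 3.2 Crossing one wall.

We first remove the factors $F_\alpha$ from $\mathfrak Y_k$.

**Lemma 3.2.1 [the arrays].** *Let $O$ be non-terminal. Consider the tuples $((\tau_1,\nu_1),\dots,(\tau_k,\nu_k))$, with $\tau_i$ as in the definition of $\mathfrak Y_k$ and $1\le\nu_i\le\chi(\alpha)$. The category $W^\kappa_J(\mathfrak Y_k)$ decomposes into categories $W^\kappa_J(\mathfrak X')$, one for each $(\Gamma\times\mathrm{Sym}_k)$-orbit of tuples. Here $\mathfrak X'$ is the wall stack of $(d',M',\mathcal I',O',\Gamma')$, and $\Gamma'$ is the stabilizer of the tuple.*

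*Proof.* Apply Fact 1.1 to $F_\alpha\to X$. Before dividing by $\Gamma\times\mathrm{Sym}_k$, the bundles $K_{\nu_1}\boxtimes\dots\boxtimes K_{\nu_k}$ give a semiorthogonal decomposition with one component for each tuple. Morphisms from the component $\nu$ to the component $\nu'$ vanish unless $\nu_i\le\nu_i'$ for all $i$. Hence distinct components with the same $\sum\nu_i$ are mutually orthogonal.

The group permutes these components, so the decomposition descends to the quotient (cf. [El]). An orbit contributes the objects that are equivariant for its stabilizer, that is, $D(\mathfrak X')$.

A fixed leaf of the pruned curve carries no new marking. So its cocharacter acts trivially on $F_\alpha^k$ and on the bundles $K_\nu$. By base change, the inclusion and projection functors of the decomposition preserve its weights. The decomposition therefore restricts to $W^\kappa_J$. $\Box$

Now we compare the two signs. By Proposition 3.1.3 for $\kappa=-$,
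$$D([\mathcal M_{\mathcal I}/\Gamma])\simeq W^-_{[-\eta^-,-1]}(\mathfrak X)=W^+_{[1,\eta^-]}(\mathfrak X).$$
By Proposition 2.2.1 we have $\eta^-=\eta^++\delta$ with $\delta\ge0$. So we may apply Proposition 3.1.2 with $\kappa=+$ and $v=\eta^-$, successively for $u=1,\dots,\delta$.

Suppose that $O$ is not terminal. After each step we apply Lemma 3.2.1, and we carry out the next step on all the wall stacks that have appeared. They all have the same $\eta^+$. Step $u$ prunes an unordered family of leaves and gives each a label $(u,\nu)$. After $\delta$ steps the window is $[\delta+1,\eta^-]$, which has $\eta^+$ elements. Proposition 3.1.3 for $\kappa=+$ then applies to every component.

Suppose that $O$ is terminal. Each step splits off one copy of $D(F_\alpha\times B\Gamma)$, to which Fact 1.1 applies.

This proves the following theorem.

**Theorem 3.2.2 [wall-crossing].** *Let $O$ be a wall of shape $\alpha$, and put $c=\chi(\alpha)\,\delta$.*

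1. *If $O$ is terminal, then $D([\mathcal M_{\mathcal I}/\Gamma])$ decomposes into $D([\mathcal M_{\mathcal I\cup O}/\Gamma])$ and $c$ copies of $D(X\times B\Gamma)$.*
2. *Otherwise it decomposes into the categories*
$$D\big([\mathcal M_{\mathcal I'\cup O'}(d',M')/\Gamma']\big).$$
*There is one for each $k\ge0$ and each $(\Gamma\times\mathrm{Sym}_k)$-orbit of tuples $((\tau_1,\ell_1),\dots,(\tau_k,\ell_k))$, with $\tau_i$ as in the pruning construction and $1\le\ell_i\le c$. The group $\Gamma'$ is the stabilizer of the tuple. The component with $k=0$ is $D([\mathcal M_{\mathcal I\cup O}/\Gamma])$.*

### 3.3 Labelled trees and the exceptional collection.

**Definition 3.3.1 [labelled trees].** A *labelled tree* for $(d,M)$ is a finite rooted tree with a type $(\alpha_y,A_y)$ and an integer $\ell_y$ at each vertex $y$. Let $m_y$ be $|A_y|$ plus the number of children of $y$. We require:

1. $\sum_ye(\alpha_y)=d$, and $M$ is the disjoint union of the $A_y$;
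2. for every $y$, either $\alpha_y\ne0$ or $m_y\ge2$;
3. $1\le\ell_y\le\chi(\alpha_y)\,(w(\alpha_y)+m_y-2)$ if $y$ is not the root;
4. $1\le\ell_y\le\chi(\alpha_y)\,(w(\alpha_y)+m_y-1)$ if $y$ is the root.

The tree is *$\mathcal I$-admissible* if no childless vertex has type in $\mathcal I$. A *$\Gamma$-isomorphism* $\mathfrak t\to\mathfrak t'$ is an element $\gamma\in\Gamma$ together with an isomorphism of labelled trees $\gamma\mathfrak t\cong\mathfrak t'$.

There are finitely many labelled trees up to isomorphism. If $\mathcal I$ consists of the trivial types, all of them are admissible, by condition 2.

**Theorem 3.3.2 [decomposition by trees].** *Assume (1). For every $d$, $M$, $\Gamma$ and every $\Gamma$-stable ideal $\mathcal I$, the category $D([\mathcal M_{\mathcal I}(d,M)/\Gamma])$ decomposes into the categories*
$$D\big(X\times B\mathrm{Aut}_\Gamma(\mathfrak t)\big),$$
*one for each $\Gamma$-isomorphism class of $\mathcal I$-admissible labelled trees $\mathfrak t$.*

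*Proof.* We use induction on $2\sum d_i+|M|$, and then on the number of types of class $\le(d,M)$ outside $\mathcal I$. If there are no such types, the stack is empty and no tree is admissible. Otherwise choose a minimal one, $\tau=(\alpha,A)$, and let $O=\Gamma\tau$. This is a wall, and we apply Theorem 3.2.2.

The inductive hypothesis applies to every component that is a stack of quasimaps. For $k=0$ the ideal has grown. For $k\ge1$ the first quantity has dropped by $k(2\sum e_i(\alpha)+|A|-1)$, which is positive because $\tau$ is not trivial. It remains to match the trees.

Suppose that $O$ is terminal. By conditions 1 and 2, a tree with a childless vertex of type $\tau$ has no other vertex. There are $c$ such trees, by condition 4 and Proposition 2.2.1, and each has automorphism group $\Gamma$. The other $\mathcal I$-admissible trees are exactly the $(\mathcal I\cup O)$-admissible ones. This matches Theorem 3.2.2(1).

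Suppose that $O$ is not terminal, and let $\mathfrak t$ be $\mathcal I$-admissible. Its childless vertices with type in $O$ are not the root, so their labels lie in $\{1,\dots,c\}$. Number them $1,\dots,k$, remove them, and add a new marking to the parent for each. This does not change $m_y$ at any remaining vertex. We obtain a tuple as in Theorem 3.2.2(2), and a labelled tree $\mathfrak t'$ for $(d',M')$.

The tree $\mathfrak t'$ is $(\mathcal I'\cup O')$-admissible. Indeed, a vertex that has just become childless carries a new marking and has non-trivial type. Any other childless vertex has type outside $\mathcal I\cup O$.

Replacing the new markings by vertices inverts this construction. So we have a bijection on isomorphism classes, and $\mathrm{Aut}_\Gamma(\mathfrak t)=\mathrm{Aut}_{\Gamma'}(\mathfrak t')$. This matches Theorem 3.2.2(2). $\Box$

Combining this with Fact 1.1 and Remark 2.1.3, we obtain the main result.

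**Corollary 3.3.3 [full exceptional collections].** *Let $X$ be a flag manifold of type A with monotone block sizes. Let $n\ge1$, and let $\Gamma\subset\mathrm{Sym}_{n-1}$ permute all but one of the marked points. For every $d$, the stack $[\overline M_{0,n}(X,d)/\Gamma]$ has a full exceptional collection. With the blocks ordered as in (1), its length is*
$$\frac{N!}{b_1!\cdots b_{l+1}!}\ \sum_{\mathfrak t}\#\{\text{irreducible representations of }\mathrm{Aut}_\Gamma(\mathfrak t)\},$$
*where $\mathfrak t$ runs over the $\Gamma$-isomorphism classes of labelled trees for $(d,\{1,\dots,n-1\})$.*

**Corollary 3.3.4 [stable quotients].** *Assume (1) and $n\ge1$. Every stack $Q^\epsilon_{0,n}(X,d)$ has a full exceptional collection. For $\epsilon<\epsilon'$, its derived category is a semiorthogonal component of $D(Q^{\epsilon'}_{0,n}(X,d))$. In particular, for $2r\le N$, the derived category of stable quotients with target $Gr(r,N)$ is a component of that of stable maps.*

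*Proof.* The first assertion follows from Theorem 3.3.2. For the second, pass from the smaller ideal to the larger by adding one minimal type at a time. Only the finitely many types of class $\le(d,M)$ matter. At each step take the component $D(\mathcal M_{\mathcal I\cup O})$ in Theorem 3.2.2. $\Box$

## 4. Two examples and some questions.

The length of a full exceptional collection on a smooth proper Deligne–Mumford stack is the Euler characteristic of its inertia stack. This can be computed independently, by localization with respect to the torus acting on $X$. An isolated fixed point contributes the number of conjugacy classes of its automorphism group. We use this as a check, with $n=1$ and trivial $\Gamma$.

**Example 4.1 [$Gr(2,4)$, degree 2].** Formula (4) reads $w=2e+e^2$. The shapes $(0,1)$, $(0,2)$ and $(1,1)$ have $(\chi,w)=(2,3)$, $(2,8)$ and $(1,8)$. The labelled trees are as follows.

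- One vertex: there are $2\cdot7+1\cdot7=21$.
- A root of degree $1$ with one child of degree $1$: there are $6\cdot2=12$.
- A root of degree $0$ with two children of degree $1$: there are $3$, and two of them have automorphism group $\mathbb Z/2$.

The length is $6\,(21+12+5)=6\cdot38=228$.

For the check, note that four invariant lines pass through each of the six fixed points of $X$. The fixed stable maps with the marked point over a given fixed point contribute as follows.

- Double covers of a line give $4\cdot2=8$.
- Chains of two lines with the marked point at one end give $16$.
- Two lines attached to a contracted component give $6+4\cdot2=14$.

The total is again $38$. $\Box$

**Example 4.2 [$\mathbb P^1$, degree 3].** Here $\chi=1$ and $w=e(e+1)$. A childless non-root vertex of degree $1$ has no admissible label. There remain $11$ trees with one vertex, and $2\cdot4=8$ trees with a root of degree $1$ and a child of degree $2$. The length is $2\cdot19=38$.

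For the check, put the marked point over $0$.

- The fixed maps with the marked point on a non-contracted component give $3+2+5=10$, according as that component has degree $3$, $2$ or $1$.
- Those with the marked point on a contracted component with two branches give $3$.
- Those with three branches form the orbifold line $[\overline M_{0,4}/\mathrm{Sym}_3]$, with orbifold points of orders $2,2,3$. It gives $6$.

The total is again $19$. $\Box$

*Remark 4.3.* The following cases are not settled here.

1. *No marked points.* The universal curve embeds $D(\overline M_{0,0}(X,d))$ in $D(\overline M_{0,1}(X,d))$ as an admissible subcategory. This does not by itself give an exceptional collection. Without a root, the chain of walls ends at a quotient of a Quot-scheme by $PGL_2$ instead of at the empty set. The same difficulty arises for the full group $\mathrm{Sym}_n$, which is treated in [C-T] when $X$ is a point.
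2. *Other flag manifolds.* The proof works whenever $w(\alpha)\ge2$ for all $\alpha\ne0$, but this can fail. For $Fl(1,N-1;N)$, the shape $\alpha^1=(0)$, $\alpha^2=(0,\dots,0,e)$ has $2w=(5-N)e^2+(N-1)e$. This is negative for $N\ge6$ and large $e$, and such a wall enlarges the derived category. Outside type A we know of no smooth stacks of quasimaps that could replace those used here.
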